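\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\avg}{\mathbb E}
\newcommand{\ff}{\mathbb F}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\allowdisplaybreaks

\begin{document}
\title{The List-Decoding Capacity of Locally Recoverable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has \emph{locality} $r$ if each of its symbols is a function of $r$ other symbols. Over small alphabets, the known upper and lower bounds on the rate of such codes do not meet when the errors are adversarial. In this paper we close the gap for list decoding. For every error fraction $\rho\in(0,1/2)$ and every sufficiently large $r$, we show that the list-decoding capacity of binary codes with locality $r$ is exactly the Gilbert--Varshamov-type rate of Cadambe and Mazumdar. The recovery functions may be nonlinear and the repair sets may overlap arbitrarily. The same formula is the capacity over every finite field when recovery is linear, and over every alphabet it gives the rate lost to locality up to a constant factor. It follows that adversarial errors require twice the locality that suffices for random errors. It also follows that the sphere-packing and Elias bounds for disjoint parity groups hold for all binary codes of large locality.
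\end{abstract}

\section{Introduction}
A storage system should survive many simultaneous failures, and it should repair a single failure cheaply. Locally recoverable codes are designed for both tasks. A code of length $n$, dimension $k$, distance $d$ and locality $r$ satisfies $d\le n-k-\lceil k/r\rceil+2$ \cite{GHSY,PD}, and this bound is attained over alphabets of size about $n$ \cite{TB}.

Cadambe and Mazumdar \cite{CM} began the study of fixed alphabets. They proved an upper bound by shortening. They also concatenated a random outer code with a single parity check of length $N=r+1$, and obtained $q$-ary codes of relative distance $\rho$ and rate\footnote{The optimum is printed as a maximum in \cite[Thm.~2]{CM}. The proof there gives the minimum. See also \cite{TBF,Roth}.}
\begin{equation}\label{eq:R0}
R_0(\rho,r)=1-\min_{0<x\le1}\Big[\log_q\big(1+(q-1)x\big)+\frac1N\log_q\big(1+(q-1)\xi^N\big)-\rho\log_qx\Big],
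\end{equation}
where $\xi=(1-x)/(1+(q-1)x)$. Their two bounds do not meet, and the gap has survived later refinements \cite{ABHMT,WZL,Roth,LWX}. For minimum distance this is to be expected, since the optimal rate is unknown even without locality (see \cite{AG} for recent progress).

List decoding is an adversarial setting in which the classical answer is known: the capacity at error fraction $\rho$ is $1-H_q(\rho)$ \cite{ZP,Elias}. It is therefore the natural place to ask for the exact price of locality. The shortening argument extends to list decoding \cite[Thm.~4]{CM}, but for fixed $\rho$ and large $r$ it returns only $1-H_q(\rho)$. The closest earlier work is that of Roth \cite{Roth}, building on \cite{WZL}. When the repair groups are \emph{disjoint} and recovery is \emph{linear}, his sphere-packing argument bounds the list-decoding rate by \eqref{eq:R0}. His bounds for overlapping groups are weaker, and they do not cover nonlinear recovery. Random errors are treated in \cite{MCW,Maz}.

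\subsection{Our Contribution}
Our main result (Theorem~\ref{thm:main}) removes both assumptions. For every $\rho\in(0,1/2)$ and all $r\ge r_0(\rho)$, the list-decoding capacity of binary codes with locality $r$ is $R_0(\rho,r)$. Thus the ensemble of \cite{CM} is exactly optimal among all binary locally recoverable codes. To our knowledge, no exact alphabet-dependent capacity for adversarial errors was known for general locally recoverable codes.

Section~\ref{sec:app} gives consequences for the locality needed to approach capacity and for minimum distance. Section~\ref{sec:q} treats larger alphabets, and Section~\ref{sec:ach} contains the matching construction. Our results are limited in two ways. The converse is proved only for large $r$, and for nonlinear recovery over nonbinary alphabets it is tight only up to a constant factor in the rate loss.

\subsubsection*{Notation}
We write $N=r+1$ and $\theta=1-q\rho/(q-1)$, where $0<\rho<1-1/q$. The $q$-ary entropy function is $H_q$, and $|u|$ is the Hamming weight of $u$. Binary vectors are identified with their supports. The alphabet is $\mathbb Z_q$, or $\ff_q$ when linearity matters. A \emph{density} is a nonnegative function on words whose mean under the uniform measure is $1$. Norms, Fourier coefficients $\hat f(u)=\avg f\overline{\chi_u}$ and convolutions are normalized by this measure, so that $\widehat{f*g}=\hat f\hat g$. Unless we say otherwise, $o(\cdot)$ refers to $n\to\infty$ with $q,\rho,r$ fixed.

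\section{System Model: Locality and List Decoding}
\begin{definition}
A code $\cC$ of length $n$ is \emph{$r$-locally recoverable} if for every coordinate $i$ there are a set $\cR_i$ of $r$ other coordinates and a function $f_i$ such that $x_i=f_i(x_{\cR_i})$ for all $x\in\cC$. It is \emph{linearly recoverable} if the $f_i$ can be taken linear over $\ff_q$.
\end{definition}

The dimension of $\cC$ is $k=\log_q|\cC|$ and its rate is $k/n$. The code is \emph{$(\rho n,L)$-list decodable} if every Hamming ball of radius $\rho n$ contains at most $L$ codewords. The \emph{list-decoding capacity} $R_{\rm list}(\rho,r)$ is the supremum of the asymptotic rates of $r$-locally recoverable, $(\rho n,L)$-list decodable codes with $L=q^{o(n)}$. We put
\[
\gamma=1-H_q(\rho)-R_0(\rho,r).
\]

Let $w=2\lfloor\rho n/2\rfloor$. Let $\mu$ be the density of a uniformly random codeword, and $\kappa$ the density of a uniformly random word of weight $w$. Define
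\[
\psi=\mu*\kappa,\qquad M=\max_y\psi(y)\ge1 .
\]
The value $\psi(y)$ is proportional to the number of codewords at distance $w$ from $y$. If this number never exceeds $L$, then
\begin{equation}\label{eq:M}
|\cC|\le L\,q^{n(1-H_q(\rho)+o(1))}/M .
\end{equation}
So a converse amounts to showing that $M\ge q^{n(\gamma-o(1))}$. The coefficient $\hat\kappa(u)$ depends only on $j=|u|$. It is a normalized Krawtchouk polynomial \cite{MS}, which we denote by $P(j)$.

\section{Bound on the Rate for List Decoding}
\begin{theorem}\label{thm:main}
For every $\rho\in(0,1/2)$ there is an $r_0$ such that the following holds for all $r\ge r_0$. If a binary $r$-locally recoverable code has at most $L$ codewords on every sphere of radius $w$, then
\begin{equation}\label{eq:main}
k\le nR_0(\rho,r)+\log_2L+o(n).
\end{equation}
Consequently, $R_{\rm list}(\rho,r)=R_0(\rho,r)$ for $q=2$ and $r\ge r_0$.
\end{theorem}

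The lower bound on $R_{\rm list}$ is Theorem~\ref{thm:ach}. For comparison, the asymptotic form of \cite[Thm.~4]{CM} is
\[
\min_{s}\Big[s\frac rN+(1-s)\Big(1-H_2\Big(\frac{\rho}{1-s}\Big)\Big)\Big].
\]
The bracket is convex in $s$, with derivative $-\log_2(1-\rho)-1/N$ at $s=0$. Hence that bound equals $1-H_2(\rho)$ as soon as $\rho\ge1-2^{-1/N}$.

We first outline the proof. For every density $\nu$ we have $M\ge\avg\psi\nu$. Estimating such averages by Fourier analysis is standard; see \cite{NS}, and \cite{PB} for smoothed densities of codes. So is the use of low-weight dual words to bound the rate \cite{Gallager,BL}. A nonlinear code has no dual, so we take $\nu$ to be the law of a codeword plus noise, with the noise conditioned to have even weight on each selected repair group. The code then enters only through the squares $\hat\mu(u)^2$.

Consider a frequency that lies inside a repair group and misses $d$ of its coordinates. Compared with the full parity, it gains a factor $\theta^{-d}$ from $\kappa$ and loses a factor $\theta^{d}$ from the noise. Every recovery function therefore behaves like a parity. To suppress the frequencies at which $P$ oscillates, we must make the noise slightly stronger, which costs a further factor $e^{-O(d/N)}$. We recover this loss by keeping a few coordinates free of noise. The theorem of Kahn, Kalai and Linial \cite{KKL} tells us which ones.

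The theorem follows from five lemmas, all proved in the appendix. The first two hold for every $q$. Put $\eta=\theta^2/8$ and $m_0=\lfloor n/N\rfloor-1$.

\begin{lemma}\label{lem:kraw}
(i) For any length $n$ and weight $w$ with $\vartheta=1-qw/((q-1)n)\in(0,1)$, and for $0\le j\le\vartheta^2n/4$, we have $P(j)>0$ and
\[
\vartheta-\frac{2j}{\vartheta n}\le\frac{P(j+1)}{P(j)}\le\vartheta .
\]
(ii) Let $w=2\lfloor\rho n/2\rfloor$. There is a constant $c=c(q,\rho)>0$ such that, for large $n$, $|P(j)|\le q^{-cn}$ whenever $\eta n\le j\le(1-\eta)n$. For $q\ge3$ this also holds when $j>(1-\eta)n$. For $q=2$ we have $P(n-j)=P(j)$.
\end{lemma}

In particular, $P(j)\ge-q^{-cn}$ for all $j$. The next lemma identifies the term that dominates for disjoint parity checks.

\begin{lemma}\label{lem:bench}
If $N>1/c$, there is an integer $t\le3(q-1)\theta^Nm_0$ with $Nt\le\eta n$ and
\[
\binom{m_0}{t}(q-1)^tP(Nt)\ge q^{n(\gamma-o(1))}.
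\]
\end{lemma}

For the rest of this section $q=2$. The third lemma is the analytic core of the proof, and it applies to any binary code.

\begin{lemma}\label{lem:transfer}
There is a constant $B=B(\rho)>0$ such that the following holds, with $\sigma=\theta e^{-B/N}$, for all large $N$ and then all large $n$. Let $\cD\subseteq\ff_2^n$ be a subspace of dimension at most $2n/N$, and let $\cV$ be a set of at most $10n/N$ coordinates. Let $\cF$ be a set of frequencies, and for each $u\in\cF$ let $v(u)\in\cD$ be such that $|u|\le n/N$ and $|u+v(u)|\le n/N$. Then
\[
2M\ge\sum_{u\in\cF}\hat\mu(u)^2\,P(|u|)\,\sigma^{|(u+v(u))\setminus\cV|}.
\]
\end{lemma}

The fourth lemma chooses the noise-free coordinates within one repair group.

\begin{lemma}\label{lem:local}
Fix $\theta$ and $B$, and let $N$ be large. Let $|\cO|\le N$, and take any list of $2^a$ functions $\tau:\{0,1\}^{\cO}\to\{\pm1\}$. There is a random set $\cV\subseteq\cO$ with $\avg|\cV|\le3/2$ such that every $\tau$ in the list satisfies
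\[
\sum_{\cU\subseteq\cO}\frac{\hat\tau(\cU)^2}{\omega(\cU)}\le1+\frac a{16N},
\qquad\text{where}\quad \omega(\cU)=e^{-B|\cU|/N}\,\avg\,\theta^{-|\cU\cap\cV|}.
\]
\end{lemma}

The last lemma shows that overlaps do no harm. We select repair groups greedily, as in \cite{GHSY,PD,CM}. At step $\ell$, choose a \emph{pivot} $i_\ell\notin\cG_1\cup\dots\cup\cG_{\ell-1}$ and put $\cG_\ell=\cR_{i_\ell}\cup\{i_\ell\}$. Stop when every coordinate is covered or when $\lfloor2n/N\rfloor$ groups have been chosen. Let $m$ be the number of groups.

Call a coordinate a \emph{hub} if it lies in more than $N$ groups. The set $\cH$ of hubs has size at most $m$. Put $a_\ell=|\cG_\ell\cap\cH|$ and $z_\ell=1-a_\ell/(16N)$. Two groups \emph{conflict} if they share a coordinate that is not a hub, or if one contains the pivot of the other. A set $\cK\subseteq\{1,\dots,m\}$ is \emph{admissible} if no two of its groups conflict.

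\begin{lemma}\label{lem:count}
If $t\le m_0/(136N^3)$, then
\[
\sum_{\cK\ \mathrm{admissible},\ |\cK|=t}\ \prod_{\ell\in\cK}z_\ell\ \ge\ 2^{-o(n)}\binom{m_0}{t}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take $t$ from Lemma~\ref{lem:bench}. For large $r$ we have $t\le3\theta^Nm_0\le m_0/(136N^3)$, and hence $Nt\le\min(m,n/N)$. Below, $\cK$ ranges over the admissible sets of size $t$. Define
\[
\varphi_\ell(x)=(-1)^{x_{i_\ell}+f_{i_\ell}(x_{\cR_{i_\ell}})},\qquad
\varphi_\cK=\prod_{\ell\in\cK}\varphi_\ell,
\]
and let $\cF_\cK$ be the support of $\hat\varphi_\cK$. Each $\varphi_\cK$ equals $1$ on the code, so
\begin{equation}\label{eq:one}
\sum_{u\in\cF_\cK}\hat\mu(u)\hat\varphi_\cK(u)=1 .
\end{equation}

\emph{Step 1: the sets $\cF_\cK$ are disjoint.} Let $\cK\ne\cK'$, and let $\ell$ be the largest index in exactly one of them, say $\ell\in\cK$. By admissibility, no other group of $\cK$ contains $i_\ell$. Flipping $x_{i_\ell}$ therefore negates $\varphi_\cK$, so every $u\in\cF_\cK$ contains $i_\ell$. The groups of $\cK'$ with index below $\ell$ avoid $i_\ell$ by construction. Those with index above $\ell$ belong to $\cK$, so they avoid it too. Hence no $u\in\cF_{\cK'}$ contains $i_\ell$.

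\emph{Step 2: a weighted lower bound.} Let $\cO_\ell=\cG_\ell\setminus\cH$. Each of the $2^{a_\ell}$ settings of the hubs in $\cG_\ell$ turns $\chi_{\cO_\ell}\varphi_\ell$ into a $\pm1$-valued function on $\{0,1\}^{\cO_\ell}$. Apply Lemma~\ref{lem:local} to this list, with $B$ from Lemma~\ref{lem:transfer}. We obtain a random set $\cV_\ell$ and a weight $\omega_\ell$. Draw the $\cV_\ell$ independently and put $\cV=\cH\cup\bigcup_\ell\cV_\ell$.

Let $\cD$ be the span of the vectors $\cG_\ell$. For $u\in\cF_\cK$, put $v(u)=\sum_{\ell\in\cK}\cG_\ell$ and $\cU_\ell=\cO_\ell\setminus u$. Both $u$ and $v(u)$ lie inside $\bigcup_{\ell\in\cK}\cG_\ell$, which has at most $Nt\le n/N$ elements. The sets $\cO_\ell$, $\ell\in\cK$, are disjoint. Therefore
\[
(u+v(u))\setminus\cH=\bigcup_{\ell\in\cK}\cU_\ell,\qquad |u|\le Nt-\sum_{\ell\in\cK}|\cU_\ell| .
\]
Since $\vartheta=\theta+O(1/n)$, Lemma~\ref{lem:kraw}(i) gives
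\begin{equation}\label{eq:gain}
P(|u|)\ge2^{-o(n)}P(Nt)\prod_{\ell\in\cK}\theta^{-|\cU_\ell|}.
\end{equation}

The sets $\cV_\ell$ with $\ell\in\cK$ have total size at most $Nt\le m$. By Markov's inequality, the other $\cV_\ell$ have total size at most $3m$ with probability at least $1/2$. In that event $|\cV|\le5m\le10n/N$. By independence, and because $\sigma<1$,
\begin{equation}\label{eq:loss}
\avg\Big[\sigma^{|(u+v(u))\setminus\cV|}\,\mathbf 1\{|\cV|\le10n/N\}\Big]
\ge\frac12\prod_{\ell\in\cK}\avg\,\sigma^{|\cU_\ell\setminus\cV_\ell|}
\ge\frac12\prod_{\ell\in\cK}\theta^{|\cU_\ell|}\omega_\ell(\cU_\ell).
\end{equation}
Apply Lemma~\ref{lem:transfer} to $\cF=\bigcup_\cK\cF_\cK$ and average over $\cV$. By Step 1, \eqref{eq:gain} and \eqref{eq:loss},
\begin{equation}\label{eq:weighted}
M\ge2^{-o(n)}P(Nt)\sum_\cK\sum_{u\in\cF_\cK}\hat\mu(u)^2\prod_{\ell\in\cK}\omega_\ell(\cO_\ell\setminus u).
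\end{equation}

\emph{Step 3: eliminating $\mu$.} The weights in \eqref{eq:weighted} do not depend on $u\cap\cH$. Once the hubs $x_\cH$ are fixed, the factors of $\varphi_\cK$ depend on disjoint sets of variables. Let $\tau_{\ell,x_\cH}$ be the corresponding restriction of $\chi_{\cO_\ell}\varphi_\ell$. Parseval's identity in the hub variables and Lemma~\ref{lem:local} give
\[
\sum_u\frac{\hat\varphi_\cK(u)^2}{\prod_{\ell\in\cK}\omega_\ell(\cO_\ell\setminus u)}
=\avg_{x_\cH}\prod_{\ell\in\cK}\sum_{\cU\subseteq\cO_\ell}\frac{\hat\tau_{\ell,x_\cH}(\cU)^2}{\omega_\ell(\cU)}
\le\prod_{\ell\in\cK}\frac1{z_\ell}.
\]
By \eqref{eq:one} and the Cauchy--Schwarz inequality, the inner sum in \eqref{eq:weighted} is at least $\prod_{\ell\in\cK}z_\ell$. Lemmas~\ref{lem:count} and \ref{lem:bench} now yield
\[
M\ge2^{-o(n)}\binom{m_0}{t}P(Nt)\ge2^{n(\gamma-o(1))},
\]
and \eqref{eq:main} follows from \eqref{eq:M}.
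\end{IEEEproof}

\section{Applications of Thm.~\ref{thm:main}}\label{sec:app}
\subsection*{The price of locality}
Let $D(\xi)$ be the base-$q$ divergence of a Bernoulli$(\rho)$ law from a Bernoulli$((1-1/q)(1-\xi))$ law. Then \eqref{eq:R0} can be written as
\[
\gamma=\min_{0\le\xi<1}\Big[D(\xi)+\frac1N\log_q\big(1+(q-1)\xi^N\big)\Big].
\]
The choice $\xi=\theta$ gives $\gamma\le(q-1)\theta^N/(N\ln q)$. By Pinsker's inequality, the minimizer is then $\theta+O(\theta^{N/2})$. Hence, as $r\to\infty$,
\begin{equation}\label{eq:gamma}
\gamma=(1+o(1))\,\frac{(q-1)\,\theta^{r+1}}{(r+1)\ln q}.
\end{equation}

\begin{corollary}\label{cor:loc}
As $\epsilon\to0$, the least locality at which binary codes come within $\epsilon$ of the list-decoding capacity $1-H_2(\rho)$ is $(1+o(1))\ln(1/\epsilon)/\ln(1/\theta)$.
\end{corollary}

This follows from \eqref{eq:gamma}, since $R_{\rm list}$ is nondecreasing in $r$. On the binary symmetric channel with crossover probability $\rho$, Mazumdar \cite{Maz} achieves a rate loss of only
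\[
\frac1N\Big(1-H_2\Big(\frac{1-\theta^N}2\Big)\Big)=O(\theta^{2N}/N).
\]
Half the locality of Corollary~\ref{cor:loc} is therefore enough against random errors. The Shannon capacity and the list-decoding capacity coincide for unrestricted codes, but they differ for every large finite locality.

\subsection*{Minimum distance}
Let $A(n,d,w)$ be the largest size of a binary code of distance $d$ and constant weight $w$. In a code of distance $d$, a sphere of radius $w$ holds at most $A(n,d,w)$ codewords.

\begin{corollary}
Let $\rho\in(0,1/2)$ and $r\ge r_0(\rho)$. Every binary $r$-locally recoverable code of distance $d$ satisfies
\[
k\le nR_0(\rho,r)+\log_2A\big(n,d,2\lfloor\rho n/2\rfloor\big)+o(n).
\]
\end{corollary}

Roth \cite[Thm.~2]{Roth} proved this bound, for all $r$, under the assumption of disjoint groups and linear recovery. For relative distance $\delta\in(0,1/2)$, the choice $\rho=\delta/2$ gives the sphere-packing bound $R_0(\delta/2,r)$. By the Johnson bound, the choice $\rho=(1-\sqrt{1-2\delta})/2$ gives the Elias-type bound $R_0(\rho,r)$.

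\section{Larger Alphabets}\label{sec:q}
When recovery is linear, Lemmas~\ref{lem:kraw} and \ref{lem:bench} suffice for an exact answer over every field.

\begin{theorem}\label{thm:linear}
Let $q$ be a prime power and $r+1>1/c(q,\rho)$. The list-decoding capacity of linearly recoverable $q$-ary codes with locality $r$ is $R_0(\rho,r)$.
\end{theorem}
\begin{IEEEproof}
The first $m_0$ greedy groups carry parity checks of weight at most $N$. These are linearly independent, because each pivot is absent from the earlier groups. Let $\cD$ be their span, so that $\hat\mu=1$ on $\cD$. Let $\nu$ be the density of the uniform law on $\cD^\perp$, and take $t$ from Lemma~\ref{lem:bench}. There are $\binom{m_0}t(q-1)^t$ combinations of exactly $t$ checks, each of weight at most $Nt$. By Lemma~\ref{lem:kraw},
\[
M\ge\avg\psi\nu=\sum_{u\in\cD}P(|u|)\ge\binom{m_0}t(q-1)^tP(Nt)-q^{m_0-cn}.
\]
The last term is at most $1\le M$. The converse follows from Lemma~\ref{lem:bench} and \eqref{eq:M}, and Theorem~\ref{thm:ach} gives achievability.
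\end{IEEEproof}

For arbitrary recovery functions we determine the loss up to a factor that does not depend on $r$.

\begin{theorem}\label{thm:allq}
For every $q\ge2$ and $\rho\in(0,1-1/q)$, as $r\to\infty$,
\[
\big(\theta^2/4-o(1)\big)\,\gamma\le1-H_q(\rho)-R_{\rm list}(\rho,r)\le\gamma .
\]
In particular, Corollary~\ref{cor:loc} holds over every alphabet.
\end{theorem}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:ach}. For the lower bound, keep only the first $m'=\lfloor\theta^2n/(4N)\rfloor$ greedy groups, and let $\cV$ be their union. Let $\nu$ be the density of a word that agrees with a random codeword on $\cV$ and is uniform elsewhere. Then
\[
M\ge\avg\psi\nu=\sum_{\mathrm{supp}(u)\subseteq\cV}|\hat\mu(u)|^2P(|u|).
\]
By Lemma~\ref{lem:kraw}(i), $P$ is positive and decreasing on this range.

Put $\varphi_\ell=q\,\mathbf 1\{x_{i_\ell}=f_{i_\ell}(x_{\cR_{i_\ell}})\}-1$ and $\varphi_\cK=\prod_{\ell\in\cK}\varphi_\ell$ for $\cK\subseteq\{1,\dots,m'\}$. Averaged over its pivot, $\varphi_\ell$ has mean $0$ and second moment $q-1$. Averaging over the pivots from last to first shows that the $\varphi_\cK$ are orthogonal, with squared norm $(q-1)^{|\cK|}$. Also $\avg\mu\varphi_\cK=(q-1)^{|\cK|}$, and $\varphi_\cK$ depends on at most $N|\cK|$ coordinates, all in $\cV$. Bessel's inequality gives, for every $t\le m'$,
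\[
M\ge\binom{m'}t(q-1)^tP(Nt)\ge\binom{m'}t(q-1)^t\Big(\theta-\frac{2Nt}{\theta n}\Big)^{Nt}.
\]
Take $t=\lfloor(q-1)\theta^Nm'\rfloor$. Then $\ln M\ge t\,(1-O(N\theta^N))-o(n)$, and we conclude by \eqref{eq:M} and \eqref{eq:gamma}.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}
The matching codes come from the ensemble of \cite{CM}, analyzed by the usual union bound for list decoding \cite{ZP,Elias}.

\begin{theorem}\label{thm:ach}
For all $q$, $r$, $\rho$ and $0<\epsilon<R_0(\rho,r)$, there are arbitrarily long $r$-locally recoverable codes of rate $R_0(\rho,r)-\epsilon-o(1)$ that are $(\rho n,\lceil1/\epsilon\rceil)$-list decodable. Their repair groups are disjoint parity checks.
\end{theorem}
\begin{IEEEproof}
Let $N$ divide $n$, and let $\cP$ consist of the words whose symbols sum to zero on each of $n/N$ disjoint blocks. Let $x$ attain the minimum in \eqref{eq:R0}. For any center $y$, Poisson summation gives
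\[
\frac1{|\cP|}\sum_{p\in\cP}x^{|p-y|}=\Big(\frac{1+(q-1)x}q\Big)^n\sum_{u\in\cP^\perp}\xi^{|u|}\chi_u(y)
\le\Big(\frac{1+(q-1)x}q\Big)^n\big(1+(q-1)\xi^N\big)^{n/N}.
\]
Multiplying by $x^{-\rho n}$, we see that a uniform word of $\cP$ lies within distance $\rho n$ of $y$ with probability at most $q^{-nR_0}$. Draw $\lfloor q^{n(R_0-\epsilon)}\rfloor$ such words independently, and let $L=\lceil1/\epsilon\rceil$. Some ball contains $L+1$ of them with probability at most $q^{n-\epsilon n(L+1)}<1$. When no ball does, each word is repeated at most $L$ times, so the distinct words form the required code.
\end{IEEEproof}

\section{Discussions}
\subsection{Small locality and nonbinary recovery}
The threshold in Theorem~\ref{thm:linear} ensures that the at most $q^{n/N}$ oscillating Krawtchouk terms are negligible. The threshold $r_0$ in Theorem~\ref{thm:main} is effective but much larger, because of the constant in the influence theorem. We expect the binary formula to hold for every $r$, but we have not proved this.

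Our treatment of nonlinear recovery uses the fact that a binary block has only one frequency of full weight. Over larger alphabets there are exponentially many. Whether the constant in Theorem~\ref{thm:allq} can be raised to $1$ remains open.

\subsection{LDPC codes}
Gallager's codes approach list-decoding capacity as the check weight grows \cite{MRRSW}. A code in which every coordinate meets a check of weight at most $N$ is linearly recoverable with locality $N-1$. Theorem~\ref{thm:linear} therefore limits the speed of this convergence for every choice of Tanner graph: for large $N$, the gap to capacity is at least \eqref{eq:gamma}.

\appendix
\subsection{Proof of Lemma~\ref{lem:kraw}}
(i) For a word $z$ of weight $w$, the sum of $\chi_{u'}(z)$ over the Hamming neighbors $u'$ of $u$ is $((q-1)n-qw)\chi_u(z)$. Averaging over $z$ gives
\[
(q-1)(n-j)P(j+1)+(q-2)jP(j)+jP(j-1)=(q-1)n\vartheta P(j).
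\]
Thus the ratios $p_j=P(j+1)/P(j)$ satisfy $p_0=\vartheta$ and
\[
p_j=\frac{(q-1)n\vartheta-(q-2)j-j/p_{j-1}}{(q-1)(n-j)} .
\]
Suppose that $\vartheta/2\le p_{j-1}\le1$. Then the numerator lies between $(q-1)(n\vartheta-2j/\vartheta)$ and $(q-1)(n\vartheta-j)$. For $j\le\vartheta^2n/4$ this gives $\vartheta/2\le\vartheta-2j/(\vartheta n)\le p_j\le\vartheta$, and the induction continues.

(ii) Let $S=\binom nw(q-1)^w$. Then $S\,P(j)$ is the coefficient of $z^w$ in $(1-z)^j(1+(q-1)z)^{n-j}$. Put $x=\rho/((q-1)(1-\rho))$, so that $S=q^{-o(n)}x^{-w}(1+(q-1)x)^n$. Cauchy's estimate on the circle $|z|=x$ gives
\[
|P(j)|\le q^{o(n)}\max_{|z|=x}\alpha(z)^j\beta(z)^{n-j},\qquad
\alpha=\frac{|1-z|}{1+(q-1)x},\quad\beta=\frac{|1+(q-1)z|}{1+(q-1)x}.
\]
Both $\alpha$ and $\beta$ are at most $1$. Moreover $\beta=1$ only at $z=x$, where $\alpha<1$. Hence $\max\alpha\beta<1$, which settles the range $\eta n\le j\le(1-\eta)n$. For $q\ge3$ we even have $\max\alpha<1$, which settles all $j\ge\eta n$. For $q=2$ we have $P(n-j)=(-1)^wP(j)$, and $w$ is even.

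\subsection{Proof of Lemma~\ref{lem:bench}}
Let $\cP$ be the length-$n$ code defined by $m_0$ disjoint zero-sum blocks of length $N$, and let $A_w$ be its number of words of weight $w$. Each block has weight enumerator $q^{-1}(1+(q-1)x)^N(1+(q-1)\xi^N)$. Cram\'er's theorem, in the local form given by the method of types, yields $A_w\ge q^{n(r/N-R_0-o(1))}$ for our even $w$. By the MacWilliams identity,
\[
\sum_{t=0}^{m_0}\binom{m_0}t(q-1)^tP(Nt)=\frac{q^{m_0}A_w}{\binom nw(q-1)^w}\ge q^{n(\gamma-o(1))}.
\]
Let $T$ be the largest term with $t\le3(q-1)\theta^Nm_0$ and $Nt\le\eta n$. The term $t=0$ shows that $T\ge1$. We bound the other terms using Lemma~\ref{lem:kraw}.
\begin{itemize}
\item If $Nt\le\eta n$ and $t>3(q-1)\theta^Nm_0$, the term is at most $(em_0(q-1)\vartheta^N/t)^t\le1$ for large $n$.
\item The terms with $|P(Nt)|\le q^{-cn}$ total at most $q^{m_0-cn}\le1$.
\item In the remaining case, $q=2$ and $Nt>(1-\eta)n$. Then $P(Nt)=P(n-Nt)\le P(N(m_0-t))$, so the term is at most the one with index $m_0-t$, which is at most $T$.
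\end{itemize}
The whole sum is therefore at most $(m_0+2)T$, and the lemma follows.

\subsection{Proof of Lemma~\ref{lem:transfer}}
Choose constants $\zeta\in(0,\eta)$, $b$ and $C$, depending only on $\rho$, such that
\[
H_2(\zeta)\le c/2,\qquad e^{-b\zeta}\le2^{-23},\qquad\theta^{C}\le1/8 .
\]
Let $n'=n-|\cV|$, and let $\kappa'$ be the density of a uniformly random word of weight $w$ that vanishes on $\cV$. For large $N$,
\begin{equation}\label{eq:dom}
\kappa'\le\Gamma\kappa,\qquad\text{where}\quad\Gamma=\binom nw\Big/\binom{n'}w\le4^{|\cV|}\le2^{20n/N}.
\end{equation}
Let $g$ be the density of such a word after each coordinate outside $\cV$ is flipped independently with probability $(1-e^{-b/N})/2$. Write $P'$ for the Krawtchouk polynomial with parameters $(n',w)$. Then
\[
\hat g(u)=F(|u\setminus\cV|),\qquad F(j)=P'(j)\,e^{-bj/N}.
\]
The parameter $\vartheta'=1-2w/n'$ lies between $\theta-20/N$ and $\theta+o(1)$. By Lemma~\ref{lem:kraw}(i), for large $N$ the function $F$ is positive and decreasing on $[0,\zeta n]$, where it satisfies $F(j)\le\vartheta'^{\,j}$. The same lemma gives a constant $B=B(\rho)$ with
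\begin{equation}\label{eq:ratio}
F(j+1)\ge\theta e^{-B/N}F(j)=\sigma F(j)\qquad\text{for } j\le(C+1)n/N .
\end{equation}
We take $N$ so large that $(C+1)/N\le\zeta$ and $12/N<c/2$.

Put $Q=g\sum_{v\in\cD}\chi_v$. The sum of characters equals $|\cD|$ on $\cD^\perp$ and vanishes elsewhere, so $Q\ge0$. Let $Z=\avg Q=\sum_{v\in\cD}\hat g(v)$. Then
\begin{equation}\label{eq:test}
MZ\ge\avg\big[\psi\cdot(\mu*Q)\big]=\sum_{v\in\cD}\sum_u\hat\mu(u)^2P(|u|)\,\hat g(u+v).
\end{equation}
Let $Z_0\ge1$ be the part of $Z$ that comes from those $v$ with $|v\setminus\cV|\le Cn/N$. Every other term of $Z$ is at most $\max(\vartheta'^{\,Cn/N},e^{-b\zeta n/N})\le2^{-3n/N+o(n)}$. Since $|\cD|\le2^{2n/N}$, we get $Z\le Z_0+o(1)$. We now split the pairs $(u,v)$ in \eqref{eq:test} into three classes.

\emph{Pairs with $|(u+v)\setminus\cV|>\zeta n$.} Here $|\hat g(u+v)|\le e^{-b\zeta n/N}|\hat\kappa'(u+v)|$, and $\hat\kappa'(u+v)$ is the Fourier coefficient of $\chi_v\kappa'$ at $u$. By the Cauchy--Schwarz inequality, the absolute contribution of a fixed $v$ is at most
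\[
e^{-b\zeta n/N}\,\|\mu*\kappa\|_2\,\|\mu*(\chi_v\kappa')\|_2 .
\]
By \eqref{eq:dom}, $|\mu*(\chi_v\kappa')|\le\Gamma\psi$ pointwise. Also $\|\psi\|_2^2\le M$, because $\psi$ is a density. Summing over $v$, this class contributes at most $|\cD|\,\Gamma\,2^{-23n/N}M\le2^{-n/N}M$ in absolute value.

\emph{Pairs with $|(u+v)\setminus\cV|\le\zeta n$ and $u\notin\cF$.} There are at most $|\cD|\,2^{|\cV|}\,2^{H_2(\zeta)n}\le2^{12n/N+cn/2}$ of these. For each, $\hat\mu(u)^2\hat g(u+v)$ lies in $[0,1]$ and $P(|u|)\ge-2^{-cn}$. Their total is at least $-o(1)$.

\emph{Pairs with $|(u+v)\setminus\cV|\le\zeta n$ and $u\in\cF$.} All these terms are nonnegative. Fix $u$, and let $j=|(u+v(u))\setminus\cV|\le n/N$. Keep only the terms $v=v(u)+v'$ with $v'\in\cD$ and $|v'\setminus\cV|\le Cn/N$. By the triangle inequality, the monotonicity of $F$ and \eqref{eq:ratio},
\[
\hat g(u+v)\ge F(j+|v'\setminus\cV|)\ge\sigma^{j}\hat g(v').
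\]
These terms sum to at least $Z_0\,\hat\mu(u)^2P(|u|)\,\sigma^j$.

Substitute the three estimates into \eqref{eq:test} and divide by $Z_0$. Since $Z_0\ge1$ and $M\ge1$, the sum in the lemma is at most $(1+o(1))M$. The error term is uniform in the code, $\cD$, $\cV$ and $\cF$.

\subsection{Proof of Lemma~\ref{lem:local}}
We may assume that $\cO$ is not empty. For a $\pm1$-valued function $\tau$, write
\[
\mathrm{Inf}_j=\sum_{\cU\ni j}\hat\tau(\cU)^2,\qquad I=\sum_j\mathrm{Inf}_j,\qquad\mathrm{Var}=1-\hat\tau(\emptyset)^2 .
\]
We use the edge-isoperimetric form of the Kahn--Kalai--Linial theorem \cite{KKL}, \cite[Sec.~9.6]{OD}. It states that if $\tau$ is not constant and $K=I/\mathrm{Var}$, then
\begin{equation}\label{eq:kkl}
\max_j\mathrm{Inf}_j\ge9^{1-K}/K^2 .
\end{equation}
Let $j(\tau)$ be a coordinate of largest influence. With probability $1/N$, put $\cV=\cO$. With probability $1/2$, put $\cV=\{j(\tau)\}$ for a uniformly random $\tau$ in the list. Otherwise put $\cV=\emptyset$. Then $\avg|\cV|\le3/2$, and for each $\tau$ in the list
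\begin{equation}\label{eq:omega}
\omega(\cU)\ge\omega_0(|\cU|)+\delta\,\mathbf 1\{j(\tau)\in\cU\},
\end{equation}
where
\[
\omega_0(d)=e^{-Bd/N}\Big(1+\frac{\theta^{-d}-1}N\Big),\qquad\delta=e^{-B}(\theta^{-1}-1)2^{-a-1}.
\]

Choose $d_0=d_0(\theta,B)$ such that $\theta^{-d}-1\ge e^{B+1}d$ for all $d\ge d_0$. For $d_0\le d\le N$, convexity gives $1+e^{B+1}d/N\ge e^{(B+1)d/N}$. Hence $1/\omega_0(d)\le e^{-d/N}\le1-d/(2N)$. For $d<d_0$ we have $1/\omega_0(d)\le e^{Bd/N}\le1+e^Bd_0/N$. With $A=(e^B+1)d_0$, both cases give
\begin{equation}\label{eq:A}
\frac1{\omega_0(d)}\le1+\frac AN-\frac d{2N}\qquad(1\le d\le N).
\end{equation}
Since $\omega_0(0)=1$, the sum in the lemma is at most $1+(A\,\mathrm{Var}-I/2)/N$. This proves the claim if $a\ge16A$, and also if $I\ge2A\,\mathrm{Var}$.

In the remaining case, $a<16A$ and $I<2A\,\mathrm{Var}$. Then $\delta\ge\delta_0$, and by \eqref{eq:kkl} $\mathrm{Inf}_{j(\tau)}\ge\iota$, where $\delta_0,\iota>0$ depend only on $\theta$ and $B$. By \eqref{eq:A}, $1/\omega(\cU)\le1+A/N$ for every $\cU$. If $j(\tau)\in\cU$ and $N$ is large, then \eqref{eq:omega} gives $\omega(\cU)\ge1-A/N+\delta_0\ge1+\delta_0/2$. The sum is therefore at most
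\[
1+\frac AN-\iota\,\frac{\delta_0}{2+\delta_0},
\]
which is less than $1$ for large $N$.

\subsection{Proof of Lemma~\ref{lem:count}}
Let $\Lambda=Nm-|\bigcup_\ell\cG_\ell|$. A coordinate that lies in $s\ge1$ groups contributes $s-1$ to $\Lambda$. We claim that
\begin{equation}\label{eq:slack}
m\ge m_0+\frac\Lambda{2N}.
\end{equation}
If the groups cover every coordinate, then $m=(n+\Lambda)/N$. Otherwise $m\ge2n/N-1$ and $m\ge\Lambda/N$, and we average these two bounds.

Call a group \emph{isolated} if it meets no other group. An isolated group has $z_\ell=1$ and no conflicts. Let $m_1$ be the number of isolated groups. If $m_1\ge m_0$ we are done, so assume that $m_2=m_0-m_1>0$.

Since $s\le2(s-1)$ for $s\ge2$, there are at most $2\Lambda$ groups that are not isolated, and $\sum_\ell a_\ell\le2\Lambda$. In particular $m_2\le2\Lambda$. A non-hub of multiplicity $s$ causes $\binom s2\le N(s-1)/2$ conflicts, and a pivot of multiplicity $s$ causes $s-1$. Hence there are at most $N\Lambda$ conflicting pairs.

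Discard the groups with more than $16N^2$ conflicts. There are at most $\Lambda/(8N)$ of them. Also $\sum_\ell(1-z_\ell)\le\Lambda/(8N)$. By \eqref{eq:slack}, the remaining non-isolated groups have total weight
\[
\sum z_\ell\ge m_2+\frac\Lambda{4N}.
\]
Choose $t_2=\lfloor tm_2/m_0\rfloor$ of these groups one at a time, avoiding conflicts. Each choice rules out weight at most $17N^2$, and
\[
17N^2t_2\le34N^2\Lambda\,\frac t{m_0}\le\frac\Lambda{4N}.
\]
So weight at least $m_2$ is available at every step. The admissible $t_2$-sets of non-isolated groups therefore have total weight at least $m_2^{t_2}/t_2!\ge\binom{m_2}{t_2}$. Adding any $t-t_2$ isolated groups preserves admissibility. The sum in the lemma is thus at least
\[
\binom{m_1}{t-t_2}\binom{m_2}{t_2}\ge2^{-o(n)}\binom{m_0}t,
\]
by the entropy estimate for binomial coefficients, since $t$ is split in proportion to $m_1$ and $m_2$ up to rounding.

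\end{document}
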